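# A Short Proof of a Polynomial Kernel for Proper Interval Vertex Deletion

Claude

*Autonomous unpublished manuscript*

**Abstract.** Fomin, Saurabh, and Villanger proved that Proper Interval Vertex Deletion admits a polynomial kernel. We give a short proof of their theorem, with a kernel on $O(k^9)$ vertices. The proof uses only the Sunflower Lemma and two classical characterizations of proper interval graphs. Unlike the earlier proofs, it needs neither an approximation algorithm nor the structure theory of circular-arc graphs.

## 1 Introduction

A vertex deletion problem asks whether a graph can be brought into a given class by removing a few vertices. Such problems are NP-hard for all nontrivial hereditary classes [10], and one would like to know which of them can be efficiently preprocessed. For classes with finitely many minimal forbidden induced subgraphs, the Sunflower Lemma gives a polynomial kernel. Proper interval graphs are a basic class to which this argument does not apply, since they exclude induced cycles of every length from four on.

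---

$p$-Proper Interval Vertex Deletion (PIVD)  **Parameter:** $k$
**Input:** A graph $G$ and an integer $k\ge 0$
**Question:** Can $G$ be made a proper interval graph by removing at most $k$ vertices?

---

Van Bevern et al. [2] asked whether PIVD has a polynomial kernel. Fomin, Saurabh, and Villanger [6] found one with $O(k^{53})$ vertices, and Li et al. [11] refined their method to obtain $O(k^7)$. Both proofs use the result of van 't Hof and Villanger [7] that connected graphs without small forbidden subgraphs are proper circular-arc graphs, on which PIVD is solvable in polynomial time.

The smallest kernel and the simplest proof that we know of are due to Ke et al. [9], who reach $O(k^4)$ vertices. They start from a 6-approximation algorithm [3], which also rests on circular-arc structure. They then apply three reduction rules, mark five categories of vertices, and show by a case analysis that the unmarked vertices can be inserted into an interval model.

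Our bound is weaker than those of [9,11]; our aim is a simpler proof. Two observations account for the simplification.

- *Cliques can be reduced before any interval model is available.* A minimal set dominating a clique from outside has private neighbours in the clique, and any three of its members yield a forbidden subgraph. This bounds the degrees. Once the degrees are bounded, a few closed neighbourhoods meet all long holes, so no approximation algorithm is needed.
- *One lemma handles both large cliques and long paths.* If a vertex is added to a proper interval graph and its neighbours are pairwise close, then no long hole is created. This is proved by comparing four positions in a vertex ordering.

Several ingredients come from earlier work. From [6] we take the use of sunflowers for small forbidden subgraphs, the rule for forced vertices, and the ideas of rerouting a hole through a clique and of shortening a long region while preserving its minimum cut. The operation of bypassing a vertex was used by Jansen and Pilipczuk [8] for chordal graphs, and Ke et al. [9] bypass a whole clique that avoids a minimum separator. Lemma 3 is a known fact about claw-free and net-free graphs (see [2,3,7]). Everything we need, apart from the three classical propositions stated below, is proved here.

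## 2 Definitions and notations

Graphs are finite and simple. We write $N(v)$ and $N[v]$ for the open and closed neighbourhoods of $v$, and $G\setminus X$ for the graph obtained by removing $X$. A set *hits* another set if they intersect.

**Kernels.** A *polynomial kernel* for PIVD is a polynomial time algorithm that maps $(G,k)$ to an instance with the same answer whose size and parameter are bounded by a polynomial in $k$. Whenever our algorithm learns the answer, it outputs a fixed instance with that answer.

**Proper interval graphs.** These are the intersection graphs of families of intervals none of which properly contains another. The *claw* is $K_{1,3}$. The *net* is a triangle with a pendant vertex attached to each corner. The *tent* is a triangle together with, for each of its edges, a new vertex adjacent to exactly the two ends of that edge. A *hole* is an induced cycle of length at least four.

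An *obstruction* is a vertex set inducing a claw, a net, a tent or a hole. It is *small* if it has at most seven vertices. Small obstructions have diameter at most three, and all other obstructions are holes.

**Proposition 1 ([13]).** *A graph is a proper interval graph if and only if it has no obstruction.*

Accordingly, a *solution* of $(G,k)$ is a set of at most $k$ vertices hitting every obstruction.

A *proper interval ordering* is a linear order on the vertices such that, for every edge $xy$ with $x<y$, the set $[x,y]=\{z : x\le z\le y\}$ is a clique.

**Proposition 2 ([12]).** *A graph is a proper interval graph if and only if it has a proper interval ordering. In polynomial time one can find such an ordering or decide that none exists.*

In such an ordering, let $N^-(v)$ and $N^+(v)$ be the sets of neighbours of $v$ before and after $v$. By definition, both are cliques and $N[v]$ consists of consecutive vertices. In particular, *every induced path is monotone*, because the two path neighbours of an inner vertex cannot lie on the same side of it.

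## 3 Sunflower Lemma and small obstructions

A *sunflower* is a family of distinct sets, any two of which have the same intersection, called the *core*.

**Proposition 3 (Sunflower Lemma [5]; see [4]).** *A family of more than $d!(r-1)^d$ distinct sets of size $d$ contains a sunflower with $r$ members, and one can be found in polynomial time.*

The following consequence is essentially from [6].

**Lemma 1.** *Given $(G,k)$, one can compute in polynomial time a set $T$ of $O((k+1)^7)$ vertices with the following property. If $|X|\le k$ and $X$ hits every small obstruction contained in $T$, then $X\cap T$ hits every small obstruction of $G$.*

*Proof.* List all small obstructions. While the list has more than $d!(k+1)^d$ sets of some size $d\le 7$, find a sunflower with $k+2$ members and discard one of them. Let $T$ be the union of the sets that remain.

A set of size at most $k$ that hits the other $k+1$ members of such a sunflower has a vertex in two of them. This vertex lies in the core, and hence in the discarded member. So a set of size at most $k$ that hits the final list also hits the original list. Apply this to $X\cap T$. □

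## 4 Proper Interval Vertex Deletion

We first prove two facts about long holes. We then give one reduction for large cliques and one for long regions, and combine them into the kernel.

### 4.1 Long holes

**Lemma 2.** *Suppose that $G\setminus v$ is a proper interval graph in which any two vertices of $N_G(v)$ are at distance at most three. Then every obstruction of $G$ is small.*

*Proof.* Otherwise $G$ has a hole $v,w_1,\dots,w_\ell$ with $\ell\ge 7$. Take a proper interval ordering of $G\setminus v$. Induced paths are monotone, so we may assume $w_1<\dots<w_\ell$.

There is a sequence $w_1,a,b,w_\ell$ in $G\setminus v$ whose consecutive terms are equal or adjacent. Since $w_1w_3$ is not an edge, we have $a<w_3$. Symmetrically, $b>w_{\ell-2}\ge w_5$. Then the clique $[a,b]$ contains the nonadjacent vertices $w_3$ and $w_5$, a contradiction. □

**Lemma 3.** *If $H$ is connected and has no small obstruction, then for every vertex $z$ the set $N[z]$ hits every hole of $H$.*

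*Proof.* Suppose that $N[z]$ misses a hole $C$. By connectivity, some vertex $x$ is at distance exactly two from $C$. Let $y$ be a neighbour of $x$ that has a neighbour on $C$.

Two nonadjacent neighbours of $y$ on $C$ would form a claw with $y$ and $x$. So $y$ has either one neighbour or two consecutive neighbours on $C$. A single neighbour would be the centre of a claw. If there are two, then they, the next vertex of $C$ on each side, $y$ and $x$ induce a net, since $|C|\ge 8$. □

### 4.2 Finding irrelevant vertices in cliques

**Lemma 4.** *Let $T$ be as in Lemma 1, and let $K$ be a given clique of $G\setminus T$ with $|K|>(k+1)(k+2)$. In polynomial time one can either conclude that $(G,k)$ is a NO instance, or find $v\in K$ such that $(G\setminus v,k)$ is equivalent to $(G,k)$.*

*Proof.* Call a vertex of $V(G)\setminus K$ *light* if it has at most $k+1$ neighbours in $K$.

Suppose first that every vertex of $K$ has a light neighbour. Let $L$ be an inclusion-minimal set of light vertices such that every vertex of $K$ has a neighbour in $L$. Then $|L|\ge |K|/(k+1)>k+2$. By minimality, each $u\in L$ has a neighbour $u^*\in K$ that is adjacent to no other vertex of $L$.

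The pairs $\{u,u^*\}$ are disjoint, so every set of at most $k$ vertices misses three of them. Any three pairs contain an obstruction. Indeed, if two of their light vertices $u,w$ are adjacent, then $u,w,w^*,u^*$ is a hole, and otherwise the three pairs induce a net. Hence $(G,k)$ is a NO instance.

Now suppose that some $v\in K$ has no light neighbour. If $(G,k)$ is a YES instance, then so is $(G\setminus v,k)$. Conversely, let $X$ be a solution of $(G\setminus v,k)$. Every neighbour of $v$ outside $K$ has at least $k+2$ neighbours in $K$, and hence one in the clique $K\setminus(X\cup\{v\})$. So any two neighbours of $v$ in $G\setminus X$ are at distance at most three in $G\setminus(X\cup\{v\})$. By Lemma 2, every obstruction of $G\setminus X$ is small.

Since $v\notin T$, the set $X$ hits all small obstructions contained in $T$. By Lemma 1 it hits all small obstructions of $G$. Thus $X$ is a solution of $(G,k)$. □

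### 4.3 Shrinking long regions

To *bypass* a vertex $v$ is to make $N(v)$ a clique and then delete $v$. We denote the resulting graph by $G/v$. Bypassing preserves the class of proper interval graphs: $N[v]$ is consecutive in a proper interval ordering, so the ordering remains valid when $N[v]$ is made a clique.

**Lemma 5.** *Let $M\subseteq V(G)$ and $\Delta\ge1$. Suppose that $G\setminus M$ has maximum degree at most $\Delta$, and that we are given a proper interval ordering of $G\setminus M$ with a set $W$ of $7\Delta+1$ consecutive vertices that have no neighbour in $M$. Then in polynomial time one can find a vertex $v$ such that $(G/v,k)$ is equivalent to $(G,k)$.*

*Proof.* The symbols $<$, $N^-$ and $N^+$ refer to the given ordering. The positions of adjacent vertices in it differ by at most $\Delta$.

Let $R$ consist of the middle $3\Delta+1$ vertices of $W$. Choose $s\in R$ with $|N^+(s)|$ minimum, and put $S=N^+(s)$. As $|S|\le\Delta$, one of the middle $\Delta+1$ vertices of $R$ is not in $S$. Let $v$ be such a vertex. Then $N_G[v]\subseteq R$.

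*Claim 1.* Every obstruction $O$ of $G$ that meets $R$ is a hole of length at least eight and meets both $M$ and $S$.

*Proof.* The obstruction meets $M$ because $G\setminus M$ has no obstruction. A walk starting in $R$ stays in $W$ for two steps, and so it needs at least four steps to reach $M$. Hence $O$ is not small, and is therefore a hole.

Take a component of $G[O\setminus M]$ that meets $R$. It is an induced path in $G\setminus M$, so it is monotone. Its ends have neighbours in $M$, so one end lies before $W$ and the other after $W$. The path therefore has an edge $yz$ with $y\le s<z$, and then $z\in S$. □

*Claim 2.* If $(G,k)$ has a solution, then it has one that avoids $v$.

*Proof.* Let $X$ be a solution containing $v$. The neighbourhood of $v$ in $G'=G\setminus(X\setminus\{v\})$ is the union of the cliques $A=N^-(v)\setminus X$ and $B=N^+(v)\setminus X$.

If one of these cliques is empty or some edge joins them, then Lemma 2 shows that every obstruction of $G'$ is small. Every obstruction of $G'$ also contains $v$, so by Claim 1 there is none. Thus $X\setminus\{v\}$ is a solution.

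Otherwise, let $p$ be the last vertex of $A$ and $q$ the first vertex of $B$. All vertices strictly between $p$ and $q$ lie in $X\cap R$. They include $N^+(p)$, because $pq$ is not an edge. Since $p\in R$, we get
$$|X\cap R|\ \ge\ |N^+(p)|\ \ge\ |S|.$$
So $(X\setminus R)\cup S$ has at most $k$ vertices and avoids $v$. It hits the obstructions disjoint from $R$ because $X$ does, and it hits the others by Claim 1. □

Suppose that $(G,k)$ is a YES instance, and let $X$ be a solution avoiding $v$. Then $(G/v)\setminus X=(G\setminus X)/v$ is a proper interval graph, so $(G/v,k)$ is a YES instance.

Conversely, let $X$ be a solution of $(G/v,k)$, and suppose that $G\setminus X$ has an obstruction $O$. Bypassing $v$ changes the graph only inside $R$, so $O$ meets $R$. By Claim 1, $O$ is a hole containing a vertex $t\in M$. Let $t'$ and $t''$ be the neighbours of $t$ on $O$.

Since $N_G[t]$ is disjoint from $R$, bypassing changes neither the neighbourhood of $t$ nor the fact that $t'$ and $t''$ are nonadjacent. The set $O\setminus\{t,v\}$ still contains a $t'$–$t''$ path in $G/v$: follow the hole, skipping $v$ if necessary. A shortest such path forms, together with $t$, a hole of $(G/v)\setminus X$. This contradiction shows that $X$ is a solution of $(G,k)$. □

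### 4.4 Putting it together: the kernel

**Theorem 1.** PIVD *admits a polynomial kernel, with $O(k^9)$ vertices.*

*Proof.* We give a polynomial time procedure that decides the instance, or replaces it by an equivalent one with fewer vertices and no larger parameter, or certifies that it has $O(k^9)$ vertices. After each replacement we restart the procedure, which happens at most $|V(G)|$ times.

If $k=0$, we decide the instance by Proposition 2. Otherwise we compute the set $T$ of Lemma 1 and put $\Delta=3(k+1)(k+2)$.

*Step 1: forced vertices.* By Lemma 1, every solution hits every small obstruction $O$ in a vertex of $T$. If $O\cap T=\emptyset$ for some such $O$, we answer NO. If $O\cap T=\{t\}$, we replace the instance by $(G\setminus t,k-1)$. So we may assume that every small obstruction has at least two vertices in $T$.

*Step 2: bounding the degrees.* For each $u\in V(G)$ we cover $U=N(u)\setminus T$ by at most three cliques. If $U$ is not itself a clique, pick nonadjacent $a,b\in U$ and take
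$$U\setminus N[a],\qquad U\setminus N[b],\qquad U\cap N(a)\cap N(b).$$
Two nonadjacent vertices in one of the first two sets would give a claw centred at $u$. Two in the third set would form a hole of length four with $a$ and $b$. Step 1 excludes both, so these sets are cliques.

If one of the cliques obtained has more than $(k+1)(k+2)$ vertices, we apply Lemma 4. So we may assume that every vertex of $G$ has at most $\Delta$ neighbours outside $T$.

*Step 3: hitting the long holes.* By Step 1, the graph $H=G\setminus T$ has no small obstruction. If more than $k$ of its components are not proper interval graphs, we answer NO. Otherwise we pick any vertex $z$ in each such component, and let $M$ be the union of $T$ and the sets $N_H[z]$. By Lemma 3 and Proposition 1, $G\setminus M$ is a proper interval graph. Its maximum degree is at most $\Delta$, and
$$|M|\le |T|+k(\Delta+1)=O(k^7).$$

*Step 4: bounding the length.* Compute a proper interval ordering of $G\setminus M$. By Step 2, its vertices with a neighbour in $M$ are covered by at most $3|M|$ cliques, each lying in a block of at most $\Delta+1$ consecutive vertices. The vertices outside these blocks form at most $3|M|+1$ runs of consecutive vertices.

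If some run has more than $7\Delta$ vertices, we apply Lemma 5. Otherwise
$$|V(G)|\ \le\ |M|+3|M|(\Delta+1)+7\Delta(3|M|+1)\ =\ O(k^9),$$
and we output $(G,k)$. □

## 5 Conclusion and discussion

The bound $O(k^9)$ is the product of $O(k^7)$ vertices kept for the small obstructions and a degree bound of $O(k^2)$. Most of the gap to the kernel of Ke et al. [9] thus comes from treating all small obstructions with the Sunflower Lemma. Can an equally short argument give $O(k^4)$ vertices?

Polynomial kernels are now also known for deletion to chordal graphs [8] and to interval graphs [1], with much longer proofs. Our argument does not extend directly to these classes, since they allow claws and nets. It would be interesting to know whether, there too, the approximation algorithm can be avoided by reducing cliques first.
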